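# A short proof of the existence of inhomogeneous two-cycles in integrodifference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church, Constantineau and Lessard gave a computer-assisted proof that the integrodifference equation with Laplace kernel and logistic growth at $\rho=2.2$ has a two-cycle joining the two points of the non-spatial two-cycle. We prove this by hand in about a page, using the Schauder–Tychonoff fixed point theorem and the inequality $t+1/t\ge2$. The proof works for every even dispersal kernel and all $2<\rho\le\sqrt5$. It also gives the Ricker two-cycle that those authors conjectured. A separate short argument shows that, for the Laplace kernel, the logistic and Ricker cycles we construct are spectrally stable.

## 1. Introduction

Consider the integrodifference equation

$$N_{t+1}=Q[N_t],\qquad Q[N](x)=\int_{\mathbb R}K(x-y)\,F(N(y))\,dy .$$

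A *two-cycle* is a pair $N_0\ne N_1$ with $Q[N_0]=N_1$ and $Q[N_1]=N_0$. We give a new proof of the following result.

**Theorem A** (Church–Constantineau–Lessard [3, Theorem 1.1]). *Let $K(x)=\frac\sigma2e^{-\sigma|x|}$ with $\sigma>0$, and let $F(s)=(1+\rho)s-\rho s^2$ with $\rho=2.2$. Let $n_-<n_+$ be the two-cycle of $F$. Then $Q$ has a two-cycle with*

$$N_0(-\infty)=N_1(+\infty)=n_-,\qquad N_0(+\infty)=N_1(-\infty)=n_+ .$$

### Previous work

Kot [7] observed travelling two-cycles in such models numerically. Bourgeois, LeBlanc and Lutscher [1] studied spreading speeds and travelling waves of the second iterate $Q^2$. They proved the existence of bistable travelling waves for a related second-iterate operator, and numerically found a standing wave for the Ricker function $F(s)=se^{\rho(1-s)}$ at $\rho=2.2$. For a different model, an impulsive reaction–diffusion equation, Wang, An and Wang [9] obtained existence, uniqueness and stability of standing waves of the second iterate.

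The only proof of Theorem A that we know in the literature is that of [3]. It turns the problem into a connecting-orbit problem for a four-dimensional ODE. It then validates a Taylor expansion of a stable manifold and a Chebyshev expansion of an orbit segment, by two computer-assisted Newton–Kantorovich arguments. Existence in the Ricker case, and spectral stability in both cases, are conjectured in [3, §5.3].

Another proof could be assembled from the general theory of bistable fronts for monotone recursions, developed by Lui [8], Coutinho and Fernandez [4], Yagisita [10], and Fang and Zhao [5]. One would obtain a travelling front of $Q^2$, prove that its speed is unique, and deduce by symmetry that the speed is zero. This places the main difficulty in the general existence theorem. In [5], that theorem rests on upper and lower solutions and on a condition on the spreading speeds of two monostable subsystems. Our proof uses none of this theory, and no wave speed appears in it.

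### What is new

We prove the following statement directly.

**Theorem 1.** *Let $K\ge0$ be an even function with $\int_{\mathbb R}K=1$. Let $a<m<b$, and let $F:[a,b]\to[a,b]$ be a nonincreasing $C^1$ function such that:*

1. *$F(a)=b$, $F(m)=m$ and $F(b)=a$;*
2. *$F\circ F$ has no fixed points other than $a,m,b$;*
3. *$F'(m)<-1$.*

*Then there is a continuous nondecreasing function $u:\mathbb R\to[a,b]$ with $u(-\infty)=a$ and $u(+\infty)=b$ such that $N_0(x)=u(x)$ and $N_1(x)=u(-x)$ form a two-cycle of $Q$.*

Section 2 proves Theorem 1 and deduces Theorem A. Section 3, which is not needed for Theorem A, treats the Ricker function and spectral stability.

The idea is that $Q$ followed by a reflection preserves the convex set of nondecreasing profiles. Any fixed point of this map is either a front of the required kind or the constant $m$. We construct a fixed point as a limit of strictly increasing solutions of a perturbed equation. Because $m$ is unstable, these cannot converge to $m$.

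Beyond elementary real analysis, we use one textbook result (see, for example, [6]).

**Schauder–Tychonoff theorem.** *Let $X$ be a nonempty closed convex subset of a Fréchet space. Every continuous map $X\to X$ whose image has compact closure has a fixed point.*

**Sources of ideas.** The symmetry $N_1(x)=N_0(-x)$ is used in [3], and monotonicity of the second iterate is used in [1]. Fronts are obtained as limits of fixed points of perturbed maps in [5, 10], with a different perturbation. The principle that an unstable fixed point forces a second fixed point goes back to Browder [2], although we do not use his theorem. The symmetrization in Step 3 is a nonlocal form of Barta's classical bound for a principal eigenvalue.

## 2. The proof

### Proof of Theorem 1

**Step 1. The reflected map.** Give $C(\mathbb R)$ the topology of locally uniform convergence. Let $X\subset C(\mathbb R)$ be the closed convex set of nondecreasing functions with values in $[a,b]$. For $u\in X$ put $Tu(x)=Q[u](-x)$. Since $K$ is even,

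$$Tu(x)=\int_{\mathbb R} K(x+y)\,F(u(y))\,dy=\int_{\mathbb R} K(z)\,F(u(z-x))\,dz. \tag{1}$$

The second integral shows that $Tu$ is nondecreasing with values in $[a,b]$. The first gives

$$|Tu(x+t)-Tu(x)|\le \max|F|\int_{\mathbb R}|K(z+t)-K(z)|\,dz ,$$

and the right side tends to $0$ as $t\to0$. So $T(X)$ is an equicontinuous subset of $X$, and it has compact closure by the Arzelà–Ascoli theorem.

If $u_n\to u$ in $X$, then $Tu_n\to Tu$ pointwise by dominated convergence, and hence locally uniformly by equicontinuity. Thus $T$ is continuous.

**Step 2. A fixed point.** Fix any strictly increasing $h\in X$. For each $0<\varepsilon<1$, the Schauder–Tychonoff theorem gives $u_\varepsilon\in X$ with

$$u_\varepsilon=(1-\varepsilon)\,Tu_\varepsilon+\varepsilon h. \tag{2}$$

In particular, $u_\varepsilon$ is strictly increasing. By compactness, $Tu_\varepsilon$ converges to some $u\in X$ along a sequence $\varepsilon\to0$. By (2), $u_\varepsilon\to u$ along the same sequence. Hence $Tu=u$.

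**Step 3. The function $u$ is not the constant $m$.** Suppose it is. Fix $\lambda$ with $1<\lambda<|F'(m)|$. Let $R>0$ and $J=[-R,R]$. Since $u_\varepsilon\to m$ locally uniformly, we can choose $\varepsilon$ so that

$$(1-\varepsilon)|F'|\ge\lambda\quad\text{on the interval }u_\varepsilon([-R-1,R+1]).$$

Put $w(x)=u_\varepsilon(x+1)-u_\varepsilon(x-1)$, a continuous positive function. By (1) and (2),

$$
\begin{aligned}
w(x)&\ge(1-\varepsilon)\int_{\mathbb R}K(x+y)\,\bigl[F(u_\varepsilon(y-1))-F(u_\varepsilon(y+1))\bigr]\,dy\\
&\ge\lambda\int_JK(x+y)\,w(y)\,dy .
\end{aligned}
$$

For the second inequality, the bracket is nonnegative everywhere, and we apply the mean value theorem for $y\in J$.

Divide by $w(x)$ and average over $x\in J$. Since $K(x+y)$ is symmetric in $x$ and $y$, and $t+1/t\ge2$ for $t>0$, we obtain

$$
\begin{aligned}
1&\ge\frac{\lambda}{2R}\iint_{J\times J}K(x+y)\,\frac12\left(\frac{w(y)}{w(x)}+\frac{w(x)}{w(y)}\right)dx\,dy\\
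&\ge\frac{\lambda}{2R}\iint_{J\times J}K(x+y)\,dx\,dy
=\lambda\int_{-2R}^{2R}K(z)\Bigl(1-\frac{|z|}{2R}\Bigr)dz .
\end{aligned}
$$

The last expression does not involve $\varepsilon$, and it tends to $\lambda>1$ as $R\to\infty$. This is a contradiction.

**Step 4. The limits.** The limits $\alpha=u(-\infty)\le\beta=u(+\infty)$ exist by monotonicity. Let $x\to\pm\infty$ in $u=Tu$, using the second integral in (1) and dominated convergence. This gives $\beta=F(\alpha)$ and $\alpha=F(\beta)$.

By hypotheses 1 and 2, $(\alpha,\beta)$ is $(a,b)$ or $(m,m)$. In the second case $u\equiv m$, which Step 3 excludes. So $u(-\infty)=a$ and $u(+\infty)=b$, and in particular $N_0\neq N_1$.

Finally, $Tu=u$ says that $Q[N_0]=N_1$. Since $K$ is even, $Q$ commutes with the reflection $x\mapsto-x$. Therefore $Q[N_1]=N_0$ as well. ∎

### Proof of Theorem A

Let $F(s)=(1+\rho)s-\rho s^2$ with $2<\rho\le\sqrt5$. This range contains $2.2$, because $2.2^2=4.84$. The fixed points of $F$ are $0$ and $1$, and

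$$F(F(s))-s=\rho s(1-s)\bigl(\rho^2s^2-\rho(\rho+2)s+\rho+2\bigr).$$

The quadratic factor has the positive roots

$$n_\pm=\frac{\rho+2\pm\sqrt{\rho^2-4}}{2\rho}.$$

It equals $2-\rho<0$ at $s=1$, so $n_-<1<n_+$. Thus $F$ interchanges $n_-$ and $n_+$, and the only fixed points of $F\circ F$ in $[n_-,n_+]$ are $n_-,1,n_+$. Moreover,

$$F'(1)=1-\rho<-1,\qquad F'(s)\le F'(n_-)=\sqrt{\rho^2-4}-1\le0\quad\text{for }s\ge n_- .$$

So $F$ is nonincreasing on $[n_-,n_+]$ and maps this interval onto itself. Theorem 1 applies with $(a,m,b)=(n_-,1,n_+)$ and any even probability density $K$. In particular, it applies to the Laplace kernel for every $\sigma>0$. ∎

## 3. Two further results

### The Ricker function

**Corollary 2.** *Let $F(s)=se^{\rho(1-s)}$, where $\rho>2$ and $e^{\rho-1}\le2\rho-1$. This includes $\rho=2.2$. Then $F$ has a unique positive two-cycle $n_-<n_+$. For every even probability density $K$, the conclusion of Theorem 1 holds with $a=n_-$ and $b=n_+$.*

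*Proof.* We have $F(F(s))=se^{\rho(2-s-F(s))}$. So $s>0$ is fixed by $F\circ F$ exactly when $F(s)=2-s$, which forces $s<2$. Write $s=1-z$ with $|z|<1$. The condition becomes $z=0$ or $g(z)=\rho$, where

$$g(z)=\frac1z\log\frac{1+z}{1-z}=2\sum_{k\ge0}\frac{z^{2k}}{2k+1}.$$

The function $g$ is even and increases strictly from $2$ to $\infty$ on $(0,1)$. Let $z_\rho\in(0,1)$ solve $g(z_\rho)=\rho$. The positive fixed points of $F\circ F$ are then $1$ and $n_\pm=1\pm z_\rho$, and $F(n_\pm)=n_\mp$.

Next, $F'(s)=(1-\rho s)e^{\rho(1-s)}$, so $F'(1)=1-\rho<-1$. By hypothesis,

$$g(1-1/\rho)=\frac{\rho}{\rho-1}\log(2\rho-1)\ge\rho .$$

Hence $z_\rho\le1-1/\rho$, that is, $n_-\ge1/\rho$. So $F$ is nonincreasing on $[n_-,n_+]$, and Theorem 1 applies with $m=1$.

For $\rho=2.2$, the hypothesis holds because $e^{1.2}<e/(1-0.2)<2.72/0.8=3.4$. ∎

### Spectral stability

Let $C_b$ be the space of bounded continuous complex-valued functions on $\mathbb R$, with the supremum norm. Following [3, §5.2], call a two-cycle *spectrally stable* if $1$ is a simple eigenvalue of $D(Q^2)[N_0]$ on $C_b$ and every other eigenvalue has modulus less than $1$. The next proof is the classical positivity argument of Perron and Jentzsch.

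**Proposition 3.** *Let $K$ be the Laplace kernel. Then the logistic and Ricker two-cycles constructed above are spectrally stable, and the eigenvalue $1$ is algebraically simple.*

*Proof.* Since $K>0$ and $F\circ u$ is continuous and nonconstant, (1) gives $a<u<b$. In both examples $F'<0$ on $(a,b)$, so $c=-F'\circ u$ is positive and bounded. Define

$$Lf(x)=\int_{\mathbb R}K(x+y)\,c(y)\,f(y)\,dy .$$

Then $DT[u]=-L$. Since $Q$ commutes with reflection, $Q^2=T^2$, and so $D(Q^2)[u]=L^2$.

The kernel $K$ is absolutely continuous with $K'\in L^1$, so the first integral in (1) shows that $u'\in C_b$. Differentiating the second integral gives $Lu'=u'$. As $u'\ge0$ and $u'\not\equiv0$, it follows that $u'>0$ everywhere.

Define $\ell(f)=\int_{\mathbb R} f\,c\,u'\,dx$. The weight $cu'$ is positive and has integral $b-a$. Fubini's theorem and $Lu'=u'$ give $\ell(Lf)=\ell(f)$. Therefore

$$C_b=\mathbb C u'\oplus\ker\ell ,$$

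both summands are invariant under $L$, and $L^2$ is the identity on the first. It remains to show that every eigenvalue of $L^2$ on $\ker\ell$ has modulus less than $1$.

Suppose $L^2f=\mu f$ with $f\ne0$ and $\ell(f)=0$. Then $f$ is not a complex multiple of a nonnegative function. The triangle inequality is therefore strict: $|Lf|<L|f|$ at every point. Hence

$$|\mu|\,\ell(|f|)=\ell(|L^2f|)\le\ell(L|Lf|)=\ell(|Lf|)<\ell(L|f|)=\ell(|f|),$$

and $|\mu|<1$. ∎

**Scope.** In addition to Theorem A, the computation in [3] gives a high-precision enclosure of a profile. Our argument gives monotonicity but no numerical enclosure. We do not prove uniqueness, so Proposition 3 concerns the monotone cycles constructed here. We make no claim about nonlinear stability.

## References

1. A. Bourgeois, V. LeBlanc and F. Lutscher, *Spreading phenomena in integrodifference equations with nonmonotone growth functions*, SIAM J. Appl. Math. 78 (2018), 2950–2972.
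2. F. E. Browder, *A further generalization of the Schauder fixed point theorem*, Duke Math. J. 32 (1965), 575–578.
3. K. Church, K. Constantineau and J.-P. Lessard, *Spatially inhomogeneous two-cycles in an integrodifference equation*, arXiv:2510.21134 (2025).
4. R. Coutinho and B. Fernandez, *Fronts in extended systems of bistable maps coupled via convolutions*, Nonlinearity 17 (2004), 23–47.
5. J. Fang and X.-Q. Zhao, *Bistable traveling waves for monotone semiflows with applications*, J. Eur. Math. Soc. 17 (2015), 2243–2288.
6. A. Granas and J. Dugundji, *Fixed Point Theory*, Springer, New York, 2003.
7. M. Kot, *Discrete-time travelling waves: ecological examples*, J. Math. Biol. 30 (1992), 413–436.
8. R. Lui, *Existence and stability of travelling wave solutions of a nonlinear integral operator*, J. Math. Biol. 16 (1983), 199–220.
9. Z. Wang, Q. An and H. Wang, *Properties of traveling waves in an impulsive reaction–diffusion model with overcompensation*, Z. Angew. Math. Phys. 74 (2023), article 114.
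10. H. Yagisita, *Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach*, Publ. Res. Inst. Math. Sci. 45 (2009), 955–979.
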